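\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}

\title[Entropy shocks among inviscid limits]{A short proof of the uniqueness and stability of entropy shocks among inviscid limits of barotropic Navier--Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang and Vasseur proved that small entropy shocks of the isentropic Euler system are stable and unique among inviscid limits of Navier--Stokes solutions. We give a short, self-contained proof of their theorem. Each point of the viscous shock is shifted by its own explicit ordinary differential equation, and a direct computation shows that a functional introduced by Mei and Yuan decreases along this flow. The proof needs no Poincar\'e inequality, no expansion in the amplitude and no minimization over profiles. It applies to shocks of any strength.
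\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In mass coordinates, a one-dimensional viscous barotropic gas with specific volume $v^\nu>0$ and velocity $u^\nu$ obeys
\begin{equation}\label{NS}
\begin{cases}
v^\nu_t-u^\nu_x=0,\\
u^\nu_t+p(v^\nu)_x=\nu\Big(\dfrac{\mu(v^\nu)}{v^\nu}u^\nu_x\Big)_x,
\end{cases}
\qquad p(v)=v^{-\gamma},\quad \mu(v)=bv^{-\alpha},
\end{equation}
where $\gamma>1$ and $\alpha,b,\nu>0$. Setting $\nu=0$ gives the isentropic Euler system
\begin{equation}\label{Euler}
v_t-u_x=0,\qquad u_t+p(v)_x=0.
\end{equation}
The limit $\nu\to0$ was justified for shock data by Hoff and Liu \cite{HL}, and for finite energy data by Chen and Perepelitsa \cite{CP}, in the case of constant viscosity. A different question is whether this limit selects a unique and stable solution of \eqref{Euler}. For artificial viscosity and small $BV$ data, the answer is due to Bianchini and Bressan \cite{BB}. For \eqref{NS}, Kang and Vasseur \cite{KV} answered it for a small shock under arbitrarily large perturbations. Chen, Kang and Vasseur \cite{CKV} later built on that work to treat small $BV$ solutions.

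We know two proofs of the theorem of \cite{KV}. Both use the relative entropy of Dafermos \cite{Daf} and DiPerna \cite{DiP}. The original one compares the solution with a translate of the viscous shock. It requires a third order expansion in the amplitude, the nonlinear Poincar\'e inequality of \cite{KVJ}, and a series of truncation estimates for extreme values of $v$. The second one, by Mei and Yuan \cite{MY}, covers shocks of any strength. They allow the profile to be deformed, add a cost for the deformation, and prove that the minimum of the resulting functional over all profiles decreases in time. This involves constructing minimizers, deriving their Euler--Lagrange equation, differentiating the minimum, and selecting a continuous shock position by a separate argument.

In this article we keep the functional of \cite{MY}, but we do not minimize it. We show that it already decreases when the profile is transported by an explicit velocity field. The same flow provides the position of the shock.

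\medskip
We fix two states $(v_\pm,u_\pm)$ and a speed $\sigma$ satisfying the Rankine--Hugoniot and Lax conditions
\begin{equation}\label{RH}
u_+-u_-=-\sigma(v_+-v_-),\qquad p(v_+)-p(v_-)=\sigma(u_+-u_-),\qquad u_->u_+ .
\end{equation}
Either $v_->v_+$ and $\sigma<0$ (a 1-shock), or $v_-<v_+$ and $\sigma>0$ (a 2-shock). The entropy shock is $(\bar v,\bar u)(x-\sigma t)$, where $(\bar v,\bar u)(x)=(v_\pm,u_\pm)$ for $\pm x>0$. The viscous shock $(\tilde v^\nu,\tilde u^\nu)(x-\sigma t)$ is a traveling wave of \eqref{NS} with limits $(v_\pm,u_\pm)$ at $\pm\infty$. As in \cite{KV}, we choose one for $\nu=1$ and take $(\tilde v^\nu,\tilde u^\nu)(x)=(\tilde v^1,\tilde u^1)(x/\nu)$.

\subsection{Main results}
Let $Q(v)=v^{1-\gamma}/(\gamma-1)$, so that $Q'=-p$. The relative entropy is
\begin{gather*}
\eta\big((v,u)|(v',u')\big)=\frac{|u-u'|^2}{2}+Q(v|v'),\\
Q(v|v')=Q(v)-Q(v')+p(v')(v-v').
\end{gather*}
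Since $Q(v|v')$ grows only linearly as $v\to\infty$, the limit of $v^\nu$ may be a measure. Let $dv=v_a\,dt\,dx+dv_s$ be the Lebesgue decomposition of a nonnegative measure on $(0,T)\times\R$, and let $X$ be a function of $t$. Following \cite{KV}, we set
\[
dQ\big(v|\bar v(\cdot-X)\big)=Q\big(v_a|\bar v(x-X(t))\big)\,dt\,dx+p(\overline V)\,dv_s .
\]
Here $\overline V=\max(v_-,v_+)$ on the closure of the set where $\bar v(x-X(t))$ takes this value, and $\overline V=\min(v_-,v_+)$ elsewhere. We write $\cM$ for finite Radon measures. Convergence in $\cM_{\rm loc}$ is tested against continuous functions with compact support.

Fix smooth functions $\underline v,\underline u$ equal to $v_\pm,u_\pm$ for $\pm x\ge1$. As in \cite{KV}, solutions are taken in the class $\cX_T$ of pairs $(v,u)$ with $v>0$ and
\begin{gather*}
v-\underline v,\ u-\underline u\in L^\infty(0,T;H^1(\R)),\qquad u-\underline u\in L^2(0,T;H^2(\R)),\\
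1/v\in L^\infty((0,T)\times\R).
\end{gather*}
Throughout the paper,
\[
\theta=\frac\alpha\gamma,\qquad n=1+\theta,\qquad \delta=\frac{b\nu}{\alpha}.
\]
To a pair $(v,u)$ we associate the effective velocity of Shelukhin \cite{Sh} and Bresch--Desjardins \cite{BD},
\begin{equation}\label{h}
h=u+\delta\big(p(v)^\theta\big)_x .
\end{equation}
The functions $h^\nu$, $h_0^\nu$, $\tilde h^\nu$ are defined in the same way.

\begin{theorem}\label{thm:inviscid}
Let $\gamma>1$ and $\alpha,b>0$ with $\alpha\le\gamma\le\alpha+1$. Assume \eqref{RH}, and let $M>1$ be such that $v_\pm\in[1/M,M]$. Let $(v^0,u^0)$, with $v^0>0$, satisfy
\[
\cE_0:=\int_\R\eta\big((v^0,u^0)|(\bar v,\bar u)\big)\,dx<\infty .
\]

\noindent{\rm(i)} There are smooth functions $(v_0^\nu,u_0^\nu)$, with $v_0^\nu>0$, such that as $\nu\to0$,
\begin{equation}\label{prepared}
(v_0^\nu,u_0^\nu)\to(v^0,u^0)\ \text{ a.e.},\qquad
\cE^\nu:=\int_\R\eta\big((v_0^\nu,h_0^\nu)|(\tilde v^\nu,\tilde h^\nu)\big)\,dx\to\cE_0 .
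\end{equation}

\noindent{\rm(ii)} Let $T>0$, and let $(v^\nu,u^\nu)\in\cX_T$ be solutions of \eqref{NS} whose initial data satisfy \eqref{prepared}. Then, along a subsequence,
\begin{equation}\label{wconv}
v^\nu\rightharpoonup v_\infty,\qquad u^\nu\rightharpoonup u_\infty\qquad\text{in }\cM_{\rm loc}((0,T)\times\R),
\end{equation}
with $v_\infty\in L^\infty(0,T;L^\infty(\R)+\cM(\R))$. There is a shift $X_\infty\in W^{1,1}(0,T)$ such that $dQ(v_\infty|\bar v(\cdot-X_\infty))\in L^\infty(0,T;\cM(\R))$ and, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{stab}
\int_\R\frac{|u_\infty(t,x)-\bar u(x-X_\infty(t))|^2}{2}\,dx
+\Big(\int_{x\in\R}dQ\big(v_\infty|\bar v(\cdot-X_\infty)\big)\Big)(t)\le C\cE_0 .
\end{equation}
For all $t\in[0,T]$,
\begin{equation}\label{Xcontrol}
|X_\infty(t)-\sigma t|\le\frac{C}{|v_--v_+|}\Big(\cE_0+\sqrt{t\cE_0}\Big).
\end{equation}
The constant $C$ depends only on $\gamma$, $\alpha$ and $M$. In particular, if $\cE_0=0$, then $(v_\infty,u_\infty)$ is the entropy shock $(\bar v,\bar u)(x-\sigma t)$.
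\end{theorem}

\begin{remark}
1. This contains \cite[Theorem 1.1]{KV}. There the amplitude is small, the shift is only $BV$, and $\sqrt t$ in \eqref{Xcontrol} is replaced by $1+t$.

2. In \cite{KV}, the constant $b$ is normalized, and \eqref{prepared} is written with $\nu$ in place of $\delta$ in \eqref{h}. The two conditions coincide for $b=\alpha$, which can be arranged by rescaling $\nu$. The data constructed in Section \ref{sec:data} satisfy both conditions for every $b$.

3. As in \cite{KV}, part (ii) concerns any given solutions in $\cX_T$. For the existence theory, see \cite{MV,KVE}.

4. The removal of the smallness assumption is due to Mei and Yuan \cite[Theorem 4.1]{MY}. They also treat $\gamma>\alpha+1$, obtain a H\"older bound on the shift, and identify the limiting pressure. We do not address these points.
\end{remark}

Theorem \ref{thm:inviscid} follows from a contraction property at fixed viscosity, which we state for 1-shocks, without the superscript $\nu$. Let
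\[
\Lambda(y)=y\log y-y+1\ge0\qquad(y>0).
\]

\begin{theorem}\label{thm:contraction}
Let $\gamma>1$, $0<\alpha\le\gamma$ and $b,\nu>0$. Assume \eqref{RH} with $\sigma<0$, and put $\tilde p=p(\tilde v)$. Let $(v,u)\in\cX_T$ solve \eqref{NS}. Then there is a Lipschitz function $Y$ on $[0,T]\times\R$, with $Y_\xi$ bounded below by a positive constant, such that
\begin{equation}\label{ODE}
\partial_tY(t,\xi)=\sigma\left(\frac{p\big(v(t,Y(t,\xi))\big)}{\tilde p(\xi)}\right)^{n},\qquad Y(0,\xi)=\xi .
\end{equation}
Moreover, the functional $\cL=\cL_1+\cL_2$ given by
\begin{align*}
\cL_1(t)&=\int_\R\frac{1}{\tilde p}\,\eta\big((v,h)(t,Y)|(\tilde v,\tilde h)\big)\,Y_\xi\,d\xi,\\
\cL_2(t)&=\frac{\delta}{n|\sigma|}\int_\R(\tilde p^{\,\theta})'\,\big(Y_\xi-1-\log Y_\xi\big)\,d\xi
\end{align*}
satisfies, for all $t\in[0,T]$,
\begin{equation}\label{contraction}
\cL(t)+\int_0^t(\cG+\cD)\,d\tau\le\cL(0)=\int_\R\frac1{\tilde p}\,\eta\big((v_0,h_0)|(\tilde v,\tilde h)\big)\,dx .
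\end{equation}
Here $R$ is defined by $R(t,Y(t,\xi))=\tilde p(\xi)$, $m=p(v)/R$, and
\[
\cG=\frac{|\sigma|}{n\gamma}\int_\R R^{-1-1/\gamma}\Lambda(m^n)\,R_x\,dx,\qquad
\cD=\delta\theta\int_\R R^\theta m^{\theta-1}|m_x|^2\,dx .
\]
The four quantities $\cL_1,\cL_2,\cG,\cD$ are nonnegative.
\end{theorem}

\begin{remark}
1. The weight $1/\tilde p$ and the cost $\cL_2$, including its coefficient, are taken from \cite[Sections 1.2, 1.4 and 3.2]{MY}. Our computation is the dynamical counterpart of their dissipation identity for minimizers. What we add is the equation \eqref{ODE}, and its use to locate the shock. No result of \cite{KV,KVJ,MY} enters the proofs.

2. Shifts driven by the solution through an ordinary differential equation appear in Leger \cite{Le}. A shift depending on space, and solving a parabolic equation, was used for scalar laws by Kang, Vasseur and Wang \cite{KVW}.

3. Theorem \ref{thm:contraction} takes the place of the contraction up to a rigid translation in \cite[Theorem 1.2]{KV}, which we neither use nor reprove.
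\end{remark}

Section \ref{sec:ideas} explains the choice of \eqref{ODE}, and Section \ref{sec:pre} collects elementary facts. Theorem \ref{thm:contraction} is proved in Section \ref{sec:contraction}, and Theorem \ref{thm:inviscid} in Section \ref{sec:limit}.

\section{Ideas of the proof}\label{sec:ideas}

\noindent{\bf The contraction: Theorem \ref{thm:contraction}.}
We compare the solution with the deformed profile, whose pressure is $R$. Suppose that this profile moves with a velocity $\sigma\phi(t,x)$, to be chosen.

\smallskip
{\it Step 1: The viscous terms.}
The viscosity contributes $-\cD-\delta\int m^\theta m_x(R^\theta)_x\,dx$ to $\cL_1'$. The logarithm in $\cL_2$ contributes $\frac\delta n\int\phi_x(R^\theta)_x\,dx$ to $\cL_2'$. The two terms without a sign cancel if $\phi=m^n$. This is \eqref{ODE}.

\smallskip
{\it Step 2: The hyperbolic terms.}
These all carry the factor $R_x\ge0$. We maximize them in $h$, as in \cite{KVJ}, and apply two tangent line inequalities that hold for all $m>0$. What remains is $-\cG$ and a term linear in $\phi$, which cancels with the rest of $\cL_2'$. Large and small values of $v$ need no separate treatment.

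\smallskip
{\it Step 3: The profile does not break.}
At a given point $(t,x)$, the velocity in \eqref{ODE} is an increasing function of the label $\xi$. Thus trajectories do not cross, and $R$ stays monotone.

\medskip
\noindent{\bf The inviscid limit: Theorem \ref{thm:inviscid}.}
The position $X_\nu(t)$ of the shock is the mean of $Y(t,\cdot)$ with respect to $d\tilde p$. The cost $\cL_2$ bounds the spread of $Y$ around this mean, so $R$ is close to a step located at $X_\nu(t)$. By Jensen's inequality, $\cG$ controls $\Lambda(\dot X_\nu/\sigma)$. This gives both \eqref{Xcontrol} and the uniform convergence of the shifts. Estimate \eqref{stab} then follows from convexity.

\section{Preliminaries}\label{sec:pre}

The symmetry $(x,u,h,\sigma)\mapsto(-x,-u,-h,-\sigma)$ exchanges the two families of shocks and preserves the statement of Theorem \ref{thm:inviscid}. We therefore consider a 1-shock, and write
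\[
s=-\sigma>0,\qquad p_\pm=p(v_\pm),\qquad \eps=p_+-p_-=s^2(v_--v_+)>0 .
\]
The letter $C$ denotes positive constants depending only on $\gamma,\alpha,M$. By the mean value theorem, $C^{-1}\le s\le C$.

\subsection{Transformation of the system \eqref{NS}}
Let $(v,u)\in\cX_T$ solve \eqref{NS}. Since $p(v)^\theta=v^{-\alpha}$, we have $\delta(p(v)^\theta)_t=-\nu\mu(v)u_x/v$. Hence \eqref{NS} becomes
\begin{equation}\label{vh}
v_t=u_x,\qquad h_t=-p(v)_x,\qquad u=h-\delta\big(p(v)^\theta\big)_x .
\end{equation}
The function $v$ is bounded above and away from zero. By \eqref{vh} and the definition of $\cX_T$,
\begin{equation}\label{reg}
\begin{gathered}
v-\underline v\in C([0,T];H^1),\qquad v_t\in L^2(0,T;L^\infty),\\
v-\underline v,\ h-\underline u\in W^{1,\infty}(0,T;L^2).
\end{gathered}
\end{equation}
These bounds depend on the solution. They serve only to justify the computations.

\subsection{Estimates on the relative quantities}

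\begin{lemma}\label{lem:Q}
For $v>0$ and $w,w'\in[1/M,M]$,
\begin{align}
v&\le C\big(1+Q(v|w)\big),\label{Q1}\\
Q(v|w')&\le C\big(Q(v|w)+|w-w'|^2\big).\label{Q2}
\end{align}
\end{lemma}

\begin{proof}
Since $Q''\ge C^{-1}$ on $(0,M+1]$, we have $|v-w|^2\le CQ(v|w)$ for $|v-w|\le1$. By convexity, $|v-w|\le CQ(v|w)$ for $|v-w|\ge1$. Thus
\[
|v-w|\le C\big(\sqrt{Q(v|w)}+Q(v|w)\big),
\]
which gives \eqref{Q1}. To get \eqref{Q2}, insert this bound into the identity
\[
Q(v|w')=Q(v|w)+Q(w|w')+\big(p(w')-p(w)\big)(v-w).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:contraction}}\label{sec:contraction}

\subsection{Properties of the shock waves}
We parametrize the profile by its pressure. For $r>0$, set
\[
V(r)=r^{-1/\gamma},\qquad H(r)=u_--\frac{r-p_-}{s},\qquad F(r)=s\big(v_--V(r)\big)-\frac{r-p_-}{s}.
\]
By \eqref{RH}, we have $(V,H)(p_\pm)=(v_\pm,u_\pm)$ and $F(p_\pm)=0$. Since $F''=-sV''\le-C^{-1}$ on $[p_-,p_+]$,
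\begin{equation}\label{Flower}
(r-p_-)(p_+-r)\le CF(r)\qquad\text{for }p_-\le r\le p_+ .
\end{equation}

\begin{lemma}\label{lem:profile}
The viscous shock satisfies
\begin{equation}\label{profile}
\tilde v=V(\tilde p),\qquad \tilde h=H(\tilde p),\qquad \delta(\tilde p^{\,\theta})'=F(\tilde p).
\end{equation}
Moreover $\tilde p'>0$, and both $\tilde p'$ and $\tilde p-p_\pm$ decay exponentially at $\pm\infty$.
\end{lemma}

\begin{proof}
For a traveling wave, \eqref{vh} says that $\tilde u-s\tilde v$ and $s\tilde h+\tilde p$ are constant. So $\delta(\tilde p^{\,\theta})'=\tilde h-\tilde u$ has a limit at $-\infty$, and this limit is zero because $\tilde p$ is bounded. Hence $\tilde u=u_-+s(\tilde v-v_-)$ and $\tilde h=H(\tilde p)$, which gives \eqref{profile}. The other claims follow from this scalar autonomous equation, since $F>0$ on $(p_-,p_+)$ and the zeros $p_\pm$ of $F$ are simple.
\end{proof}

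\subsection{Construction of the shift}

\begin{lemma}\label{lem:flow}
Equation \eqref{ODE} has a Lipschitz solution $Y$ on $[0,T]\times\R$ such that $Y_\xi$ is bounded below by a positive constant.
\end{lemma}

\begin{proof}
Write the equation as $Y_t=A(\xi)\,c(t,Y)$, with $A=-s\tilde p^{-n}$ and $c=p(v)^n$. Both $A$ and $A'$ are bounded, and $A'\ge0$. By \eqref{reg}, $c$ is continuous and
\[
0<c_1\le c\le c_2,\qquad \int_0^T\|c_t\|_{L^\infty(\R)}\,dt\le c_3
\]
for some constants $c_1,c_2,c_3$.

Suppose first that $c$ is smooth. Along a trajectory, we have $\partial_tY_\xi=Ac_xY_\xi+A'c$ and $\frac{d}{dt}c(t,Y)=c_t+Acc_x$. The derivative $c_x$ therefore drops out of the equation for $g=Y_\xi/c(t,Y)$:
\[
g_t=-\frac{c_t}{c}\,g+A',\qquad g(0,\xi)=\frac1{c(0,\xi)} .
\]
Since $A'\ge0$, solving this linear equation gives
\begin{equation}\label{bilip}
\frac{c_1}{c_2}\,e^{-c_3/c_1}\le Y_\xi\le c_2\,e^{c_3/c_1}\Big(\frac1{c_1}+T\|A'\|_{L^\infty}\Big).
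\end{equation}

In general, extend $c$ by $c(0,\cdot)$ for $t<0$ and by $c(T,\cdot)$ for $t>T$, and mollify it in $(t,x)$. The constants $c_1,c_2,c_3$ are preserved. The corresponding solutions satisfy \eqref{bilip} and $|Y_t|\le c_2\|A\|_{L^\infty}$, so a subsequence converges locally uniformly. The limit obeys the same bounds, and it solves \eqref{ODE} because $c$ is continuous.
\end{proof}

We fix such a $Y$. The map $(t,\xi)\mapsto(t,Y(t,\xi))$ is a bi-Lipschitz bijection of $[0,T]\times\R$, and $Y-\xi$ is bounded. Set
\[
R(t,Y(t,\xi))=\tilde p(\xi),\qquad m=\frac{p(v)}{R},\qquad \phi=m^n .
\]
Then $R$ is Lipschitz, with $p_-<R<p_+$ and $R_x\ge0$. Both $R_x$ and $R-p_\pm$ decay exponentially as $x\to\pm\infty$, uniformly in $t$. Consequently
\begin{equation}\label{H1}
m-1,\quad \phi-1,\quad F(R),\quad u-H(R)\quad\text{belong to }L^\infty(0,T;H^1(\R)),
\end{equation}
which justifies the integrations by parts below.

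Equation \eqref{ODE} reads $Y_t=-s\phi(t,Y)$. We differentiate the definition of $R$ in $t$, and the integral form of \eqref{ODE} in $\xi$. This gives, almost everywhere,
\begin{equation}\label{transport}
R_t=s\phi R_x,\qquad \partial_tY_\xi=-s\,\phi_x(t,Y)\,Y_\xi .
\end{equation}
In particular, $\partial_tY_\xi\in L^\infty(0,T;L^2(\R))$.

\subsection{Relative entropy method}
Put $k=h-H(R)$. By \eqref{profile} and the change of variable $x=Y(t,\xi)$,
\begin{equation}\label{L1}
\cL_1=\int_\R\frac{\eta}{R}\,dx,\qquad
\eta=\frac{k^2}{2}+Q(v)-Q(V(R))+R\big(v-V(R)\big).
\end{equation}

\begin{lemma}\label{lem:rel}
The functions $\cL_1$ and $\cL_2$ are Lipschitz on $[0,T]$, and for a.e.\ $t$,
\begin{align}
\cL_1'&=\frac1s\int_\R\cB\,R_x\,dx-\frac\delta n\int_\R(R^\theta)_x\,\phi_x\,dx-\cD,\label{dL1}\\
\cL_2'&=\frac1n\int_\R F'(R)(\phi-1)\,R_x\,dx+\frac\delta n\int_\R(R^\theta)_x\,\phi_x\,dx,\label{dL2}
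\end{align}
where, with $K=sk/R$,
\[
\cB=m-1+(\phi-m)K-\frac{\phi}{2}K^2-\frac{s^2\phi}{R^2}\big(Q(v)-Q(V(R))\big).
\]
\end{lemma}

\begin{proof}
By \eqref{reg} and \eqref{transport}, the functions $v-V(R)$, $k$ and $Y_\xi-1$ lie in $W^{1,\infty}(0,T;L^2)$, and $R_t$ is bounded. Also $v$, $R$ and $Y_\xi$ are bounded above and away from zero. So $\cL_1$ and $\cL_2$ are Lipschitz, and we may differentiate under the integral sign.

\smallskip
\noindent{\bf Proof of \eqref{dL1}:}
As a function of $(v,h,R)$, the integrand in \eqref{L1} satisfies
\[
\partial_v\frac\eta R=1-m,\qquad \partial_h\frac\eta R=\frac kR,\qquad
\partial_R\frac\eta R=\frac1{R^2}\Big(\frac{Rk}{s}-\frac{k^2}2-Q(v)+Q(V(R))\Big).
\]
For the last formula we used $\partial_R\eta=k/s+v-V(R)$. Hence \eqref{vh} and \eqref{transport} give
\begin{equation}\label{first}
\begin{aligned}
\cL_1'={}&\int_\R\Big((1-m)u_x-\frac kR\,p(v)_x\Big)dx\\
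&+\frac1s\int_\R\phi\Big(K-\frac{K^2}2-\frac{s^2}{R^2}\big(Q(v)-Q(V(R))\big)\Big)R_x\,dx .
\end{aligned}
\end{equation}
We have $u_x=(u-H(R))_x-R_x/s$ and $u-H(R)=k-\delta(p(v)^\theta)_x$. An integration by parts yields
\[
\int_\R(1-m)u_x\,dx=\int_\R m_x\Big(k-\delta\big(p(v)^\theta\big)_x\Big)dx+\frac1s\int_\R(m-1)R_x\,dx .
\]
Since $p(v)_x/R=m_x+mR_x/R$, the terms $km_x$ cancel, and the first integral in \eqref{first} equals
\[
\frac1s\int_\R(m-1-mK)R_x\,dx-\delta\int_\R m_x\big(p(v)^\theta\big)_x\,dx .
\]
We obtain \eqref{dL1} from $m^\theta m_x=\phi_x/n$ and
\begin{equation}\label{product}
\big(p(v)^\theta\big)_x=\theta R^\theta m^{\theta-1}m_x+m^\theta(R^\theta)_x .
\end{equation}

\smallskip
\noindent{\bf Proof of \eqref{dL2}:}
By \eqref{transport},
\[
\cL_2'=-\frac\delta n\int_\R(\tilde p^{\,\theta})'\,(Y_\xi-1)\,\phi_x(t,Y)\,d\xi .
\]
Under $x=Y(t,\xi)$, the measure $(\tilde p^{\,\theta})'\,d\xi$ becomes $(R^\theta)_x\,dx$. By \eqref{profile}, the measure $\delta(\tilde p^{\,\theta})'Y_\xi\,d\xi$ becomes $F(R)\,dx$. Therefore
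\[
\cL_2'=-\frac1n\int_\R F(R)\,\phi_x\,dx+\frac\delta n\int_\R(R^\theta)_x\,\phi_x\,dx ,
\]
and it remains to integrate the first term by parts.
\end{proof}

\subsection{Maximization in terms of $h$}

\begin{lemma}\label{lem:max}
We have the pointwise inequality
\[
\frac{\cB}{s}+\frac1nF'(R)(\phi-1)\le-\frac sn\,|V'(R)|\,\Lambda(\phi).
\]
\end{lemma}

\begin{proof}
Maximizing the quadratic polynomial in $K$, we find
\[
m-1+(\phi-m)K-\frac\phi2K^2\le m-1+\frac{(\phi-m)^2}{2\phi}
=\frac{\phi+\phi^{\frac2n-1}}{2}-1\le\frac{\phi-1}{n}.
\]
The last step is the inequality $\phi^a\le1+a(\phi-1)$ with $a=\frac2n-1$. It applies because $0<\alpha\le\gamma$ gives $0\le a<1$.

Next, the inequality $m^a-1\ge a\log m$ with $a=1-1/\gamma$ gives
\[
Q(v)-Q(V(R))=\frac{R^{1-1/\gamma}}{\gamma-1}\big(m^{1-1/\gamma}-1\big)
\ge\frac{R^{1-1/\gamma}}{\gamma}\log m=\frac{R^2|V'(R)|}{n}\log\phi .
\]
Hence $n\cB\le\phi-1-s^2|V'(R)|\,\phi\log\phi$. Since $sF'=s^2|V'|-1$, the lemma follows.
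\end{proof}

We now add \eqref{dL1} and \eqref{dL2}. As $R_x\ge0$ and $|V'(R)|=R^{-1-1/\gamma}/\gamma$, Lemma \ref{lem:max} gives
\[
\cL'\le-\cG-\cD .
\]
Integrating in time, with $Y(0,\xi)=\xi$, proves Theorem \ref{thm:contraction}.\qed

\section{Proof of Theorem \ref{thm:inviscid}}\label{sec:limit}

\subsection{Proof of \eqref{prepared}: Well-prepared initial data}\label{sec:data}
Write $U^0=(v^0,u^0)$ and $\bar U=(\bar v,\bar u)$. For $j\ge1$, let
\[
S_j=\{x:\ 1/j<|x|<j,\quad 1/j<v^0(x)<j,\quad |u^0(x)|<j\},
\]
and $Z_j=(U^0-\bar U)\mathbf 1_{S_j}$. Then $Z_j\to U^0-\bar U$ a.e., and $\int\eta(\bar U+Z_j|\bar U)\,dx\to\cE_0$ by monotone convergence.

Let $W_j\in C_c^\infty(\R\setminus\{0\};\R^2)$ be a mollification of $Z_j$ at a scale less than $1/(2j)$. The values of $\bar U+W_j$ stay in a compact subset of $(0,\infty)\times\R$ that does not depend on the scale. We can thus choose the scale so that $\|W_j-Z_j\|_{L^1}\le2^{-j}$ and the entropy integral changes by at most $2^{-j}$. Then
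\[
\bar U+W_j\to U^0\ \text{ a.e.},\qquad \int_\R\eta(\bar U+W_j|\bar U)\,dx\to\cE_0 .
\]

Fix $j$, and consider the data $(\tilde v^\nu,\tilde u^\nu)+W_j$. Outside the support of $W_j$, the integrand of $\cE^\nu$ vanishes. On this compact set, Lemma \ref{lem:profile} shows that $\tilde v^\nu\to\bar v$ and $\tilde v^\nu_x\to0$ uniformly. Hence the volume is positive for small $\nu$, the derivative terms coming from \eqref{h} are $O(\nu)$, and
\[
\cE^\nu\to\int_\R\eta(\bar U+W_j|\bar U)\,dx\qquad\text{as }\nu\to0 .
\]
The same holds with $\nu$ in place of $\delta$ in \eqref{h}. We obtain \eqref{prepared}, in both forms, by taking $(v_0^\nu,u_0^\nu)=(\tilde v^\nu,\tilde u^\nu)+W_{j(\nu)}$ with $j(\nu)\to\infty$ slowly enough (and $W_{j(\nu)}=0$ for large $\nu$).

\subsection{Proof of part (ii)}
We apply Theorem \ref{thm:contraction} to each $(v^\nu,u^\nu)$, leaving implicit the dependence of $Y,R,m,\phi,\tilde p$ on $\nu$. It gives
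\begin{equation}\label{uniform}
\sup_{[0,T]}\cL+\int_0^T(\cG+\cD)\,dt\le C\cE^\nu .
\end{equation}
We only consider $\nu$ so small that $\cE^\nu\le\cE_0+1$ and $\delta\le1$. Using the probability measure $d\pi=\eps^{-1}\tilde p'\,d\xi$, we define
\[
X_\nu(t)=\int_\R Y(t,\xi)\,d\pi(\xi),\qquad
(\bar v_\nu,\bar u_\nu)(t,x)=(\bar v,\bar u)(x-X_\nu(t)).
\]
The integral converges because $Y-\xi$ is bounded and $\tilde p'$ decays exponentially. By scaling, $X_\nu(0)=\int\xi\,d\pi=O(\nu)$.

\subsubsection{\bf Uniform estimates in $\nu$}

\begin{lemma}\label{lem:step}
For all $t\in[0,T]$,
\begin{equation}\label{step}
\int_\R\eta\big((v^\nu,h^\nu)|(\bar v_\nu,\bar u_\nu)\big)\,dx\le C(\cE^\nu+\delta).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. Since $Y$ is increasing in $\xi$,
\[
R(x)-p(\bar v_\nu(x))=\eps\int_\R\big(\mathbf 1_{\{Y(\xi)<x\}}-\mathbf 1_{\{X_\nu<x\}}\big)\,d\pi(\xi).
\]
This difference is at most $\eps$ in absolute value, and its $L^1$ norm is at most $\eps\int|Y-X_\nu|\,d\pi$. Therefore
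\begin{align*}
\int_\R|R-p(\bar v_\nu)|^2\,dx
&\le\eps^2\iint|Y(\xi')-Y(\xi'')|\,d\pi(\xi')\,d\pi(\xi'')\\
&=2\int_\R(\tilde p-p_-)(p_+-\tilde p)\,Y_\xi\,d\xi ,
\end{align*}
where we wrote $Y(\xi')-Y(\xi'')$ as an integral of $Y_\xi$ and used Fubini's theorem. By \eqref{Flower}, \eqref{profile} and the inequality $y\le2(y-1-\log y)+2$, the right-hand side is at most
\[
C\delta\int_\R(\tilde p^{\,\theta})'\,Y_\xi\,d\xi\le C(\cL_2+\delta).
\]
Finally, $(V,H)$ is Lipschitz on $[p_-,p_+]$ and maps $p_\pm$ to $(v_\pm,u_\pm)$. So \eqref{Q2} gives
\[
\eta\big((v^\nu,h^\nu)|(\bar v_\nu,\bar u_\nu)\big)\le C\eta\big((v^\nu,h^\nu)|(V(R),H(R))\big)+C|R-p(\bar v_\nu)|^2 .
\]
We integrate in $x$, and use \eqref{L1} and \eqref{uniform}.
\end{proof}

\subsubsection{\bf Convergence of $X_\nu$ and proof of \eqref{Xcontrol}}
By \eqref{ODE},
\begin{equation}\label{Xdot}
\frac{\dot X_\nu}{\sigma}=\int_\R\phi(t,Y)\,d\pi=\frac1\eps\int_\R\phi\,R_x\,dx .
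\end{equation}
The function $\Lambda$ is convex and $\eps^{-1}R_x\,dx$ is a probability measure. Jensen's inequality and \eqref{uniform} yield
\begin{equation}\label{Jensen}
\int_0^T\Lambda\Big(\frac{\dot X_\nu}{\sigma}\Big)dt\le\frac C\eps\int_0^T\cG\,dt\le\frac{C\cE^\nu}{\eps}.
\end{equation}
Since $\Lambda$ is superlinear, the derivatives $\dot X_\nu$ are equi-integrable. By the Arzel\`a--Ascoli and Dunford--Pettis theorems, a subsequence of $X_\nu$ converges uniformly on $[0,T]$ to some $X_\infty\in W^{1,1}(0,T)$, with $X_\infty(0)=0$.

From $\log y\ge2(1-y^{-1/2})$ we get $\Lambda(y)\ge(\sqrt y-1)^2$, and hence $|y-1|\le\Lambda(y)+2\sqrt{\Lambda(y)}$. By \eqref{Jensen} and the Cauchy--Schwarz inequality,
\[
\int_0^t|\dot X_\nu-\sigma|\,d\tau\le C\Big(\frac{\cE^\nu}{\eps}+\sqrt{\frac{t\cE^\nu}{\eps}}\Big).
\]
Letting $\nu\to0$ proves \eqref{Xcontrol}, because $\eps=s^2|v_--v_+|\le C$.

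\subsubsection{\bf Proof of \eqref{wconv}}
By \eqref{Q1} and \eqref{step}, $v^\nu$ is bounded in $L^\infty(0,T;L^1_{\rm loc})$. So a further subsequence converges in $\cM_{\rm loc}$ to a nonnegative measure $v_\infty$.

By \eqref{step}, we may also assume that $h^\nu-\bar u_\nu$ converges weakly-$*$ in $L^\infty(0,T;L^2)$. We write its limit as $u_\infty-\bar u(\cdot-X_\infty)$. By lower semicontinuity of the norm,
\begin{equation}\label{ubound}
\|u_\infty-\bar u(\cdot-X_\infty)\|_{L^\infty(0,T;L^2)}^2\le C\cE_0 .
\end{equation}
Since $\bar u_\nu\to\bar u(\cdot-X_\infty)$ in $L^1_{\rm loc}$, we have $h^\nu\rightharpoonup u_\infty$ in $\cM_{\rm loc}$.

It remains to show that $h^\nu-u^\nu\to0$ in $L^1(B)$ for each $B=(0,T)\times(-L,L)$. By \eqref{product}, the bound $m^\theta\le1+\phi$ and the Cauchy--Schwarz inequality,
\begin{align*}
\iint_B|h^\nu-u^\nu|\,dx\,dt\le{}& C\sqrt\delta\,\Big(\int_0^T\cD\,dt\Big)^{1/2}\Big(\iint_Bm^{\theta-1}\,dx\,dt\Big)^{1/2}\\
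&+C\delta\int_0^T\!\!\int_\R(1+\phi)R_x\,dx\,dt .
\end{align*}
We have $m^{\theta-1}\le C(v^\nu)^{\gamma-\alpha}\le C(1+v^\nu)$, which is bounded in $L^1(B)$. This is the only use of the assumption $\gamma\le\alpha+1$. By \eqref{Xdot}, the last integral equals $\eps T+\eps(X_\nu(T)-X_\nu(0))/\sigma$, which is also bounded. Thus the right-hand side tends to zero, and \eqref{wconv} holds.

\subsubsection{\bf Proof of \eqref{stab}}
The velocity term is bounded by \eqref{ubound}. For the volume, \eqref{step} allows a last extraction such that $Q(v^\nu|\bar v_\nu)\rightharpoonup\omega$ in $\cM_{\rm loc}$, where $\omega\ge0$ and
\begin{equation}\label{omega}
\omega(I\times\R)\le C\cE_0|I|\qquad\text{for every open interval }I\subset(0,T).
\end{equation}
By disintegration in $t$, any nonnegative measure bounded by a multiple of $\omega$ belongs to $L^\infty(0,T;\cM(\R))$. It is therefore enough to prove
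\begin{equation}\label{goal}
dQ\big(v_\infty|\bar v(\cdot-X_\infty)\big)\le C\,d\omega .
\end{equation}

Write $dv_\infty=v_a\,dt\,dx+dv_s$, and let $\omega_a$ be the density of the absolutely continuous part of $\omega$. Passing to the limit in \eqref{Q1} gives $dv_\infty\le C(dt\,dx+d\omega)$. Hence $v_\infty\in L^\infty(0,T;L^\infty(\R)+\cM(\R))$, and
\begin{equation}\label{sing}
p(\overline V)\,dv_s\le C\,d\omega .
\end{equation}

The sets $\Omega_\pm=\{(t,x):\pm(x-X_\infty(t))>0\}$ are open, and they cover $(0,T)\times\R$ up to a Lebesgue null set. On any compact subset of $\Omega_\pm$, we have $\bar v_\nu=v_\pm$ for small $\nu$. There, by convexity, every constant $w>0$ satisfies
\[
Q(w|v_\pm)+\big(p_\pm-p(w)\big)(v^\nu-w)\le Q(v^\nu|\bar v_\nu).
\]
The left-hand side is affine in $v^\nu$. We let $\nu\to0$ and take absolutely continuous parts, to find
\[
Q(w|v_\pm)+\big(p_\pm-p(w)\big)(v_a-w)\le\omega_a\qquad\text{a.e.\ in }\Omega_\pm .
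\]
The supremum of the left-hand side over rational $w>0$ is $Q(v_a|v_\pm)$, with the value $+\infty$ if $v_a=0$. Thus $Q(v_a|\bar v(\cdot-X_\infty))\le\omega_a$ almost everywhere. Together with \eqref{sing}, this is \eqref{goal}. Now \eqref{omega} and \eqref{ubound} give \eqref{stab}.

Finally, let $\cE_0=0$. Then \eqref{Xcontrol} gives $X_\infty(t)=\sigma t$, and \eqref{stab} gives $v_s=0$ and $(v_a,u_\infty)=(\bar v,\bar u)(x-\sigma t)$ almost everywhere. Theorem \ref{thm:inviscid} is proved.\qed

\begin{thebibliography}{99}

\bibitem{BB} S. Bianchini and A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, \emph{Ann. of Math.} 161 (2005), 223--342.

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

\bibitem{CKV} G. Chen, M.-J. Kang and A. F. Vasseur, From Navier--Stokes to BV solutions of the barotropic Euler equations, arXiv:2401.09305.

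\bibitem{CP} G.-Q. Chen and M. Perepelitsa, Vanishing viscosity limit of the Navier--Stokes equations to the Euler equations for compressible fluid flow, \emph{Comm. Pure Appl. Math.} 63 (2010), 1469--1504.

\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DiP} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979), 137--188.

\bibitem{HL} D. Hoff and T.-P. Liu, The inviscid limit for the Navier--Stokes equations of compressible, isentropic flow with shock data, \emph{Indiana Univ. Math. J.} 38 (1989), 861--915.

\bibitem{KVE} M.-J. Kang and A. F. Vasseur, Global smooth solutions for 1D barotropic Navier--Stokes equations with a large class of degenerate viscosities, \emph{J. Nonlinear Sci.} 30 (2020), 1703--1721.

\bibitem{KVJ} M.-J. Kang and A. F. Vasseur, Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system, \emph{J. Eur. Math. Soc.} 23 (2021), 585--638.

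\bibitem{KV} M.-J. Kang and A. F. Vasseur, Uniqueness and stability of entropy shocks to the isentropic Euler system in a class of inviscid limits from a large family of Navier--Stokes systems, \emph{Invent. Math.} 224 (2021), 55--146; arXiv:1902.01792.

\bibitem{KVW} M.-J. Kang, A. F. Vasseur and Y. Wang, $L^2$-contraction of large planar shock waves for multi-dimensional scalar viscous conservation laws, \emph{J. Differential Equations} 267 (2019), 2737--2791.

\bibitem{Le} N. Leger, $L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 761--778.

\bibitem{MY} Y. Mei and P. Yuan, Orbital stability and the vanishing viscosity limit for barotropic Navier--Stokes shocks of arbitrary strength, arXiv:2612.44982.

\bibitem{MV} A. Mellet and A. Vasseur, Existence and uniqueness of global strong solutions for one-dimensional compressible Navier--Stokes equations, \emph{SIAM J. Math. Anal.} 39 (2008), 1344--1365.

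\bibitem{Sh} V. V. Shelukhin, On the structure of generalized solutions of the one-dimensional equations of a polytropic viscous gas, \emph{J. Appl. Math. Mech.} 48 (1984), 665--672.

\end{thebibliography}

\end{document}
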